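\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\st}{st}

\title{A short proof of Webb's theorem on non-CAT(0) complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Webb's theorem that most arc complexes, disc complexes and free splitting complexes contain loops of length $4$ whose fillings need arbitrarily many triangles, and therefore carry no CAT(0) metric with finitely many shapes. The upper bound on fillings in a CAT(0) complex comes from simplicial approximation on a grid, and the lower bound comes from a parity count.

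The original proof quotes a retraction from the free splitting complex to the arc complex, which Hamenst\"adt and Hensel obtained using spheres in $3$-manifolds. We construct such a retraction directly, for any number of punctures, by colouring the vertices of an ideal triangulation of the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups, handlebody groups and $\mathrm{Out}(F_n)$ are often studied through their actions on arc complexes, disc complexes and free splitting complexes. These complexes are contractible and Gromov hyperbolic, so one might hope to give them CAT(0) metrics. Webb \cite{Webb} showed that this is usually impossible with \emph{finitely many shapes}, that is, with the simplices falling into finitely many isometry classes. His obstruction is the following.

\begin{thm}[Webb]\label{thm:fin}
A simplicial complex, locally finite or not, that carries a CAT(0) metric with finitely many shapes satisfies a quadratic combinatorial isoperimetric inequality.
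\end{thm}

In \cite{Webb} the complex is assumed to be flag, but we will not need this.

Write $S_{g,p}$ for the orientable surface of genus $g$ with $p$ punctures. By a \emph{filling} of an embedded edge loop $c$ in a complex $K$ we mean a simplicial map $f\colon P\to K^{(2)}$, where $P$ is a triangulated surface with one boundary component and $f$ takes $\partial P$ bijectively to $c$. The surface $P$ may have any genus and need not be orientable. Our purpose is to give a short proof of the main theorem of \cite{Webb}.

\begin{thm}[Webb]\label{thm:main}
Suppose that $K$ is
\begin{enumerate}
\item the arc complex $\A(S_{g,p})$ with $p\geq 2$ and $2g+p\geq 6$, or
\item the free splitting complex $\FS_n$ of the free group of rank $n\geq 5$, or
\item the disc complex $\D_n$ of the handlebody of genus $n\geq 5$.
\end{enumerate}
For every $N\geq 1$ there is an embedded loop $c_N$ of length $4$ in $K^{(1)}$ all of whose fillings have at least $N$ triangles. Consequently no CAT(0) metric on $K$ has finitely many shapes.
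\end{thm}

We keep Webb's loops, his division of arcs into red and blue, and his plan of reducing (2) and (3) to (1). The savings are in the two long ingredients of his proof.

The first is Theorem~\ref{thm:fin}. Webb, who remarks that other proofs are possible, converts geodesics into edge paths by recording when they leave successive vertex stars. He then interleaves the vertices of neighbouring paths by sweeping out comparison triangles. In Section~\ref{sec:quad} we instead sample the geodesic cone over a loop on a regular grid and round each sample to a vertex, independently of the others. This combines the usual coning argument for CAT(0) spaces \cite[III.H.2.4]{BH} with the classical proof of the simplicial approximation theorem.

The second is a retraction $\FS_n\to\A(S)$. Webb quotes it from Hamenst\"adt and Hensel \cite[Proposition~4.18]{HH}, who obtain it by studying the position of a surface relative to sphere systems in a doubled handlebody. Their statement is for one puncture, whereas the application needs at least two; the extension is only indicated in \cite{HH} and \cite{Webb}. Coarse retractions were later constructed by Forlini \cite{Forlini} and by Bowditch and Iezzi \cite{BI}. The latter also prove that the arc graph embeds isometrically for any number of punctures. These results concern distances, and they do not supply the simplicial map with which one transports a filling. In Section~\ref{sec:fs} we build a simplicial retraction from scratch, in about a page. An edge of a free splitting colours the cusps of $\HH$ black and white, and the required arc is a geodesic whose ends are joined both through black and through white. This is the main new argument of the paper, and it deals with the disc complex at the same time.

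For the arc complex itself, a Sperner-type parity count exhibits $N$ distinct triangles directly, in place of Webb's use of Gale's proof of the Hex theorem \cite{Gale}. Beyond textbook material, the only result we quote is that arc graphs are connected and have infinite diameter, which \cite{Webb} also uses.

Webb proves separately that curve complexes satisfy a linear combinatorial isoperimetric inequality, and Gupta \cite{Gupta} has since found loops of length $4$ with large disc fillings in the free factor complex. We do not revisit these results.

\section{The quadratic isoperimetric inequality}\label{sec:quad}

We deduce Theorem~\ref{thm:fin} from a more general statement, whose terms are explained below.

\begin{thm}\label{thm:cat}
Let $K$ be a simplicial complex with a CAT(0) metric that has bounded shapes and a Lebesgue number. There is a constant $C$ such that every loop of length $l$ in $K$ can be capped off with at most $Cl^2$ triangles.
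\end{thm}

\subsection{Background}

A \emph{loop of length $l$} in $K$ is a simplicial map to $K$ from a circle triangulated with $l$ edges. It can be \emph{capped off} with $M$ triangles if it extends to a simplicial map on a disc triangulated with $M$ triangles. The conclusion of Theorem~\ref{thm:cat} is what is meant by a \emph{quadratic combinatorial isoperimetric inequality}.

Let $\Delta(x)$ be the smallest simplex containing a point $x\in K$. The \emph{open star} of a simplex $\sigma$ is $\st(\sigma)=\{x:\sigma\subset\Delta(x)\}$. A metric $d$ on $K$ is understood to be compatible with the complex. All we use of this is that each simplex has its usual topology and that open stars are open. We write $B(x,r)$ for an open ball.

\begin{defn}
The metric has
\begin{itemize}
\item \emph{finitely many shapes} if the simplices, with the restrictions of $d$, form finitely many classes under face-preserving isometry;
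\item \emph{bounded shapes} if for each $\delta>0$ there is $q$ such that every edge can be cut into $q$ intervals of diameter at most $\delta$;
\item \emph{Lebesgue number} $\epsilon>0$ if every ball $B(x,\epsilon)$ lies in the open star of some vertex.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:thick}
Webb also treats metrics with bounded, \emph{thick} shapes. Thick means that for some $\epsilon>0$ the $\epsilon$-neighbourhood of the closed barycentric star of each vertex $v$ meets only simplices containing $v$. This neighbourhood then lies in $\st(v)$. Barycentric stars cover $K$, so $\epsilon$ is a Lebesgue number. Thus our proofs of Theorems~\ref{thm:fin} and~\ref{thm:main} cover these metrics too.
\end{rem}

The next lemma reduces Theorem~\ref{thm:fin} to Theorem~\ref{thm:cat}. Its analogue is sketched in \cite{Webb}; we give a full proof in the manner of \cite[Chapter~I.7]{BH}.

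\begin{lem}\label{lem:shapes}
A geodesic metric with finitely many shapes has bounded shapes and a Lebesgue number.
\end{lem}

\begin{proof}
Bounded shapes follows from compactness of the finitely many types of edge. Since $K$ is finite-dimensional, we may find a Lebesgue number by induction over the skeleta. Suppose that $\epsilon$ works for balls centred in $K^{(k-1)}$, which is vacuous for $k=0$. Then $\epsilon/2$ works for centres within $\epsilon/2$ of $K^{(k-1)}$. Any other point $x\in K^{(k)}$ lies in the compact set
\[\sigma'=\{x\in\sigma: d(x,\partial\sigma)\geq\epsilon/2\}\]
for some $k$-simplex $\sigma$. As there are finitely many shapes, there is a uniform $r>0$ such that $d(\sigma',\tau)\geq r$ whenever $\sigma$ and $\tau$ are faces of a common simplex and $\sigma\not\subset\tau$.

If a geodesic from $x$ leaves $\st(\sigma)$, let $y$ be its first point outside, so that $\sigma\not\subset\Delta(y)$. Points just before $y$ lie in both $\st(\sigma)$ and $\st(\Delta(y))$, so $\sigma$ and $\Delta(y)$ are faces of a common simplex. Hence $d(x,y)\geq r$. Therefore $B(x,r)\subset\st(\sigma)$, which lies in the open star of each vertex of $\sigma$. So $\min(r,\epsilon/2)$ works for $K^{(k)}$.
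\end{proof}

\subsection{Proof of Theorem~\ref{thm:cat}}

Let $3\delta$ be a Lebesgue number, and let $q\geq 2$ be given by bounded shapes for this $\delta$. Given a loop of length $l$, cut each of its edges into $q$ intervals whose images have diameter at most $\delta$. Put $m=ql$, and let $x_i\in K$, for $i\in\mathbb{Z}/m$, be the division points in order. For $0\leq j\leq m$ let $x_{i,j}$ be the point a fraction $j/m$ of the way along the geodesic from $x_0$ to $x_i$. Then
\[d(x_{i,j},x_{i,j+1})\leq\delta\qquad\text{and}\qquad d(x_{i,j},x_{i+1,j})\leq\delta,\]
the first because $d(x_0,x_i)\leq m\delta$ and the second by the CAT(0) inequality.

Regard the pairs $(i,j)$ as the vertices of a polar grid on a disc, with all the $(i,0)$ identified to the centre. Adding a diagonal to each quadrilateral gives a triangulation with $2m^2-m$ triangles. For each grid vertex choose a vertex $f(i,j)$ of $K$ with
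\[B(x_{i,j},3\delta)\subset\st(f(i,j)).\]
The three points $x_{i,j}$ belonging to a triangle are within $2\delta$ of one another. If $x$ is one of them, then $x$ lies in the open stars of all three chosen vertices, so these are vertices of $\Delta(x)$. Thus $f$ is simplicial.

On the boundary, $f(i,m)$ is a vertex of $\Delta(x_i)$. So the path of $q$ boundary edges corresponding to an edge $vw$ of the loop is mapped into $vw$, starting at $v$ and ending at $w$. Attach a $(q+1)$-gon along each such path and cut it into $q-1$ triangles without adding vertices. The map $f$ remains simplicial, and on the new boundary it is the given loop. We have used at most $2m^2=2q^2l^2$ triangles. \qed

\section{Complexes with no combinatorial isoperimetric inequality}\label{sec:nocomb}

Say that $L$ is a \emph{retract} of $K$ if there are simplicial maps $L\to K\to L$ whose composition is the identity.

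\begin{thm}\label{thm:loops}
Let $S=S_{g,p}$ with $p\geq 2$ and $2g+p\geq 6$, and suppose that $\A(S)$ is a retract of $K$. For every $N\geq 1$ there is an embedded loop of length $4$ in $K$ all of whose fillings have at least $N$ triangles.
\end{thm}

We prove this in Section~\ref{sec:arc}. In Sections~\ref{sec:fs} and~\ref{sec:disc} we show that $\A(S_{0,n+1})$ is a retract of both $\FS_n$ and $\D_n$. This gives the loops in all three cases of Theorem~\ref{thm:main}, and the last assertion of that theorem then follows from Theorem~\ref{thm:fin}.

\subsection{Arc complexes}\label{sec:arc}

The vertices of $\A(S)$ are the isotopy classes of essential simple arcs with ends at punctures, and the simplices are the collections that can be realised disjointly. We give $S$ a complete hyperbolic metric of finite area and represent arcs by geodesics. Then adjacent arcs are disjoint.

We use the following standard fact. If $Y=S_{g',p'}$ with $p'\geq 1$ and $3g'+p'\geq 4$, then the graph $\A(Y)^{(1)}$ is connected \cite{Hatcher} and has infinite diameter. (It has a coarsely Lipschitz, coarsely surjective map to the curve graph \cite[Lemma~2.2]{MM2}, which has infinite diameter \cite[Theorem~1.1]{MM1}; when $3g'+p'=4$ the curve graph is the Farey graph.) The mapping classes fixing each puncture have finitely many orbits of arcs, so each such orbit is unbounded.

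\begin{proof}[Proof of Theorem~\ref{thm:loops}]
The map $\A(S)\to K$ is injective, and the retraction turns a filling in $K$ of a loop of $\A(S)$ into a filling in $\A(S)$ with the same domain. So we may assume that $K=\A(S)$.

Cut $S$ along a simple closed geodesic into open subsurfaces $Y$ and $Z$. We take $Y\cong S_{1,2}$ and $Z\cong S_{g-1,p}$ if $g\geq 1$, and $Y\cong S_{0,4}$ and $Z\cong S_{0,p-2}$ if $g=0$. Each contains a puncture of $S$, and the fact above applies to each. Apply it to an arc with both ends at such a puncture. We obtain arcs $y_0,y_1\subset Y$ and $z_0,z_1\subset Z$ of $S$ with
\[d_{\A(Y)}(y_0,y_1)\geq N\qquad\text{and}\qquad d_{\A(Z)}(z_0,z_1)\geq N.\]
Our loop is $(y_0,z_0,y_1,z_1)$.

Give each arc $a$ of $S$ a colour and a height. If $a$ meets $Y$, it is \emph{red}, and its height is $d_{\A(Y)}(y_0,a')$ for a chosen component $a'$ of $a\cap Y$. This component is essential in $Y$ because $a$ and $\partial Y$ are geodesic. Otherwise $a\subset Z$; then $a$ is \emph{blue}, and its height is $d_{\A(Z)}(z_0,a)$. The heights of adjacent arcs of the same colour differ by at most $1$.

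Let $f\colon P\to\A(S)$ be a filling, which we may assume finite, and pull back the colours and heights to $P$. Fix an integer $k$ with $1\leq k\leq N$. Mark an edge of $P$ if its ends have different colours and both have height less than $k$. The only marked boundary edge is $y_0z_0$. Every interior edge lies in two triangles, so some triangle has an odd number of marked sides. This triangle has a red vertex and a blue vertex of height less than $k$. Its third vertex has height at least $k$, since otherwise exactly two sides would be marked. But it shares a colour with one of the other two, so its height is exactly $k$.

Thus each of $1,\ldots,N$ is the greatest height on some triangle of $P$, and $P$ has at least $N$ triangles.
\end{proof}

\subsection{Free splitting complexes}\label{sec:fs}

Let $S$ be any orientable punctured surface whose fundamental group $F$ has finite rank $n\geq 2$. A \emph{free splitting} is a minimal action of $F$ on a simplicial tree other than a point, with trivial edge stabilisers and no inversions. The vertices of $\FS_n$ are the free splittings with one orbit of edges, up to equivariant isomorphism. A set of vertices spans a simplex if they can all be obtained from a single free splitting by equivariantly collapsing edges. The tree $T_a$ dual to the lifts of an arc $a$ is such a vertex, and $a\mapsto T_a$ is a simplicial map $\A(S)\to\FS_n$.

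\begin{prop}\label{prop:retract}
There is a simplicial map $\rho\colon\FS_n\to\A(S)$ with $\rho(T_a)=a$ for every arc $a$.
\end{prop}

As in \cite{HH}, the map depends on a choice of ideal triangulation. Pulling back an edge of a tree to a triangulated space is the idea behind Dunwoody's tracks \cite{Dunwoody}, and the walk in Lemma~\ref{lem:exist} is the one from the game of Hex \cite{Gale}.

Fix a geodesic ideal triangulation of $S$ and lift it to $\HH$. Its vertices, the \emph{cusps}, are dense in the circle $\partial\HH$. Together with its edges they form a graph $G$ drawn without crossings in the closed disc.

Let $e$ be an edge of a free splitting $T$. Call one side of $e$ black and the other white. Since $F$ acts freely on the triangles, we can choose an equivariant map $\phi$ from the set of triangles to the vertices of $T$. Give each triangle $t$ the colour of $\phi(t)$. By minimality $T$ has no leaves and is the convex hull of any orbit, so there are infinitely many triangles of each colour.

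For vertices $u,v$ of $T$, only finitely many translates of the segment $[u,v]$ contain $e$, counted with multiplicity in $F$, because $e$ has trivial stabiliser. There are finitely many orbits of triangles and of adjacent pairs of triangles. Hence only finitely many adjacent pairs are differently coloured, and a change of $\phi$ recolours only finitely many triangles.

The triangles at a cusp $x$ form a bi-infinite fan. Follow it in the direction in which the other vertices approach $x$ from the anticlockwise side. The colour is eventually constant, and we give this colour to $x$. The colouring of cusps does not depend on $\phi$. A \emph{black component} is the vertex set of a component of the subgraph of $G$ spanned by the black cusps, and likewise for white.

\begin{defn}
A \emph{chord} of $e$ is a geodesic in $\HH$ with both endpoints in $\overline B\cap\overline W$, for some black component $B$ and some white component $W$. Closures are taken in $\partial\HH$.
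\end{defn}

Exchanging the two colours does not change the chords, and each $\gamma\in F$ takes the chords of $e$ to those of $\gamma e$.

\begin{lem}\label{lem:exist}
Every edge $e$ has a chord whose endpoints are cusps.
\end{lem}

\begin{proof}
Take an ideal polygon $Q$, made of finitely many triangles, that contains every differently coloured adjacent pair of triangles. List its vertices anticlockwise as $x_1,\ldots,x_s$, with indices modulo $s$. The triangles beyond the side $x_ix_{i+1}$ all have one colour, which is therefore the colour of every cusp in the half-open interval $[x_i,x_{i+1})$. In particular both colours occur among the $x_i$.

The cusps in $[x_i,x_{i+1})$ all lie in the component of $x_i$. Indeed each is a vertex of a polygon of triangles beyond $x_ix_{i+1}$ having $x_ix_{i+1}$ as a side, and we can reach it from $x_i$ along the boundary of that polygon without passing $x_{i+1}$. So if $x_i$ and $x_{i+1}$ have different colours, then $x_{i+1}$ lies in the closures of both of their components.

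Call an edge of $G$ \emph{mixed} if its endpoints have different colours. Every triangle has zero or two mixed sides. Enter $Q$ through a mixed side $x_ix_{i+1}$, and leave each triangle by its other mixed side. The dual graph of $Q$ is a finite tree, so we leave $Q$ through a different mixed side $x_jx_{j+1}$. Consecutive edges crossed lie in a common triangle, so their black ends all lie in one component $B$ and their white ends in one component $W$. Hence $x_{i+1},x_{j+1}\in\overline B\cap\overline W$.
\end{proof}

\begin{lem}\label{lem:cross}
If $e$ and $e'$ are edges of the same free splitting, possibly equal, then no chord of $e$ crosses a chord of $e'$.
\end{lem}

\begin{proof}
Some side of $e$ is disjoint from some side of $e'$. Call these two sides black, so that no cusp is black for both edges. Suppose that two chords cross, and let $B$ and $B'$ be the black components, for $e$ and $e'$ respectively, in their definitions. Linking of pairs of points on a circle is an open condition, so two cusps of $B$ link two cusps of $B'$. Join the first pair by an edge path through $B$ and the second by an edge path through $B'$. These paths meet in the closed disc. Edges of $G$ do not cross, so the paths share a cusp, a contradiction.
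\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
For each vertex $T$ of $\FS_n$ choose an edge of $T$ and a chord of it as in Lemma~\ref{lem:exist}. By Lemma~\ref{lem:cross} this chord crosses none of its translates, so it projects to a simple geodesic arc in $S$. Call this arc $\rho(T)$.

If $R\to T$ is a collapse, then an edge of $T$ has the same chords as the corresponding edge of $R$, as we see by composing the map $\phi$ for $R$ with the collapse. So if $T_0,\ldots,T_k$ are collapses of $R$, then Lemma~\ref{lem:cross} applied to $R$ shows that the arcs $\rho(T_i)$ are pairwise disjoint or equal. Thus $\rho$ is simplicial.

Finally, an edge $e$ of $T_a$ is dual to a lift $\tilde a$ of $a$, and the vertices of $T_a$ are the regions complementary to the lifts of $a$. Choose $\phi$ so that it sends each triangle to a region meeting its interior. Then every cusp other than the two endpoints of $\tilde a$ is coloured according to the side of $\tilde a$ on which it lies. Only those two endpoints lie in the closures of both colours, so $\tilde a$ is the only chord of $e$. Hence $\rho(T_a)=a$.
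\end{proof}

Taking $S=S_{0,n+1}$ in Theorem~\ref{thm:loops} now proves Theorem~\ref{thm:main}(2).

\subsection{Disc complexes}\label{sec:disc}

The vertices of $\D_n$ are the isotopy classes of essential discs in the handlebody of genus $n$, and the simplices are the collections that can be realised disjointly. Write the handlebody as $\Sigma\times[0,1]$, where $\Sigma$ is a compact surface with interior $S=S_{0,n+1}$. An arc $a$ gives the disc $a\times[0,1]$, and a disc gives the free splitting dual to its lifts in the universal cover. These are simplicial maps
\[\A(S)\longrightarrow\D_n\longrightarrow\FS_n\]
whose composition is $a\mapsto T_a$. Following them by $\rho$ shows that $\A(S)$ is a retract of $\D_n$. Theorem~\ref{thm:loops} gives case (3), and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
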